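\documentclass{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hl}{\{ H_\lambda ,\, \lambda \in \Lambda \} }
\newcommand{\A}{\mathcal A}
\newcommand{\XH}{X\cup \mathcal H}
\newcommand{\Ar}{\operatorname{Area}}

\begin{document}

\title{Hyperbolically embedded subgroups via a discrete Stokes formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be a relatively hyperbolic group. A theorem of Osin says that a subgroup can be adjoined to the peripheral collection of $G$ exactly when it is finitely generated, undistorted in the relative metric, and almost malnormal. We give a short proof of this theorem, in full generality, directly from the linear relative isoperimetric inequality. The main step is to sum one explicit function of edges along a cycle. No geometry of hyperbolic spaces and no van Kampen diagrams are needed.
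\end{abstract}

\section{Introduction}

Relatively hyperbolic groups go back to Gromov \cite{Gro}, and their theory was developed by Farb \cite{Farb}, Bowditch \cite{Bow} and Osin \cite{OsinM}. Osin's definition is stated in terms of an isoperimetric inequality and applies to arbitrary groups and arbitrary collections of subgroups. We recall it first, since it is all that our proofs use.

Let $\Hl$ be an indexed collection of subgroups of a group $G$. A subset $X\subseteq G$ is a \emph{relative generating set} if it generates $G$ together with these subgroups. Put
$$
F=F(X)\ast \left( \ast_{\lambda\in\Lambda}H_\lambda\right),\qquad
\mathcal H=\bigsqcup_{\lambda\in\Lambda}(H_\lambda\setminus\{1\}),\qquad
\A=X\sqcup X^{-1}\sqcup\mathcal H .
$$
Words in the alphabet $\A$ represent elements of both $F$ and $G$. We write $\|W\|$ for the length of a word $W$, and $|g|_{\XH}$ for the least length of a word representing $g\in G$. A \emph{finite relative presentation} of $G$ consists of a finite relative generating set $X$ and a finite set $\mathcal R$ of words that normally generates the kernel of $F\to G$. If $W$ represents $1$ in $G$, then $\Ar(W)$ is the least $k$ for which there is an equality
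\begin{equation}\label{prod}
W=_F\prod_{j=1}^k g_j^{-1}R_j^{\pm1}g_j,\qquad g_j\in F,\quad R_j\in\mathcal R .
\end{equation}

\begin{defn}
We call a finite relative presentation \emph{linear} if there is a constant $L$ such that $\Ar(W)\le L\|W\|$ for all words $W$ representing $1$ in $G$. The group $G$ is \emph{hyperbolic relative to} $\Hl$ if it has such a presentation. In this case a subgroup $Q\le G$ is \emph{hyperbolically embedded} if $G$ is also hyperbolic relative to the collection $\Hl\sqcup\{Q\}$, in which $Q$ is a new member.
\end{defn}

Our purpose is to give a simple proof of the main theorem of \cite{Osin}.

\begin{thm}[\cite{Osin}, Theorem 1.5]\label{main}
Let $G$ be hyperbolic relative to $\Hl$, and let $X$ be a finite relative generating set. A subgroup $Q\le G$ is hyperbolically embedded if and only if it has the following three properties.
\begin{enumerate}
\item[(Q1)] $Q$ has a finite generating set $Y$.
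\item[(Q2)] For some $\mu,\nu\ge0$, the inequality $|q|_Y\le\mu|q|_{\XH}+\nu$ holds for all $q\in Q$.
\item[(Q3)] $Q\cap gQg^{-1}$ is finite for every $g\in G\setminus Q$.
\end{enumerate}
\end{thm}

Neither $G$ nor the $H_\lambda$ need be finitely generated, and $\Lambda$ may be infinite.

For hyperbolic groups the `if' part is due to Bowditch \cite[Theorem 7.11]{Bow}; see also Gersten \cite{Ger96}. The proof in \cite{Osin} relies on the hyperbolicity of the relative Cayley graph, the stability of quasi--geodesics, Olshanskii's lemma on geodesic polygons, and an estimate for isolated components of cycles. Yang \cite{Yang} and Matsuda, Oguni and Yamagata \cite{MOY} generalized the theorem to other enlargements of the peripheral collection. Analogues for the wider notion of hyperbolic embedding introduced in \cite{DGO} were obtained by Hull \cite{Hull} and by Antol\'{\i}n, Minasyan and Sisto \cite{AMS}, and a cohomological criterion is given in \cite{MPSV}. As far as we know, all earlier proofs of the `if' part pass through the geometry of a hyperbolic space.

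The proof below quotes no outside results. Its one substantial step is Lemma \ref{polygon}, an inequality for polygons obtained by summation by parts. This lemma replaces all four tools listed above, together with Lemmas 3.1 and 3.2 of \cite{Osin}. What remains is a count and an induction on length.

Several ingredients have precedents. Bounding area from below by a cochain is a method of Gersten \cite{Ger98}. Playing a wide collar along the sides of a polygon against a linear isoperimetric inequality is the idea of the classical proof that such an inequality implies hyperbolicity \cite[III.H.2.9]{BH}; related area estimates occur in \cite{Bow95, Wen}. Reduction (a) in Section 3 is Osin's reduction to primitive words, the count that uses (Q3) is standard, and the cycles used for the `only if' part are the usual ones. What appears to be new is the cochain (\ref{omega}), which combines the relative metric with a locally finite one, and the resulting direct proof.

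Lemma \ref{polygon} also gives the main application in \cite{Osin}. A group is \emph{elementary} if it is virtually cyclic. An element $g\in G$ is \emph{loxodromic} if there is $\mu\ge1$ such that $|k|\le\mu(|g^k|_{\XH}+1)$ for all $k\in\mathbb Z$.

\begin{cor}\label{elem}
A loxodromic element of a relatively hyperbolic group lies in a unique maximal elementary subgroup, and this subgroup is hyperbolically embedded.
\end{cor}

Elements of infinite order that are not conjugate into any $H_\lambda$ are known to be loxodromic (see \cite[Lemma 2.7]{Osin}), so this recovers \cite[Corollary 1.7]{Osin}.

\section{Preliminaries}

In this section $G$ is hyperbolic relative to $\Hl$.

\paragraph{Relative presentations.}
The area of a word depends only on the conjugacy class in $F$ of the element it represents, and $\Ar(UV)\le\Ar(U)+\Ar(V)$. Changing the finite set $X$ changes $|\cdot|_{\XH}$ by at most a bounded factor. In particular, (Q2) and the property of being loxodromic do not depend on $X$.

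\begin{lem}\label{add}
Every finite subset $Z\subseteq G$ is contained in the generating set of a linear relative presentation of $G$.
\end{lem}

\begin{proof}
Start with a linear presentation $(X,\mathcal R)$. For each $z\in Z\setminus X$, choose a word $W_z$ in $\A$ representing $z$, and add the generator $z$ and the relator $zW_z^{-1}$. At most $n$ applications of the new relators turn a word of length $n$ into a word in $\A$ of length at most $Cn$, where $C$ is a constant. So the new presentation is linear.
\end{proof}

\paragraph{Cochains on the Cayley graph.}
Fix a linear presentation $(X,\mathcal R)$ with constant $L$. The Cayley graph $\Gamma$ has vertex set $G$ and, for each $g\in G$ and $a\in\A$, an edge from $g$ to $ga$ labelled $a$. The inverse of this edge goes from $ga$ to $g$ and is labelled $a^{-1}$. A path $p$ has origin $p_-$, terminus $p_+$ and length $l(p)$. The \emph{relative metric} is $d(g,h)=|g^{-1}h|_{\XH}$. A \emph{relator cycle} is a cycle labelled by a word from $\mathcal R$. If $\omega$ is a real function on the edges, $\omega(p)$ denotes the sum of its values along $p$.

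\begin{defn}
The function $\omega$ is \emph{admissible} if $\omega(e^{-1})=-\omega(e)$ for every edge $e$, and $\omega(c)=0$ for every cycle $c$ all of whose letters come from a single $H_\lambda$.
\end{defn}

The next lemma is our Stokes formula.

\begin{lem}\label{stokes}
If $\omega$ is admissible and $|\omega(r)|\le C$ for all relator cycles $r$, then $|\omega(c)|\le CL\, l(c)$ for every cycle $c$.
\end{lem}

\begin{proof}
Two words that are equal in $F$ differ by insertions and deletions of subwords $aa^{-1}$ and of words in a single $H_\lambda$ that are trivial in $H_\lambda$. Hence $\omega(p)$ depends only on $p_-$ and on the element of $F$ represented by the label of $p$. We may therefore replace the label of $c$ by a product (\ref{prod}) with $k\le L\,l(c)$. Each factor labels a cycle, in which the contributions of $g_j^{-1}$ and $g_j$ cancel. So each factor contributes at most $C$ in absolute value.
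\end{proof}

\section{Hyperbolically embedded subgroups}

We keep the notation of Section 2. We take $L$ to be a positive integer, and let $M$ be a positive integer bounding the lengths of the relators. Let $S\subseteq G$ be the finite set of elements represented by the letters of the relators. Write $|g|_S$ for the word length in $S^{\pm1}$, with $|g|_S=\infty$ if $g\notin\langle S\rangle$, and put $d_S(g,h)=|g^{-1}h|_S$. Then $d\le d_S$, and balls of finite radius for $d_S$ are finite.

Fix an integer $\mu\ge1$ and set
$$K=4\mu LM^2 .$$
A \emph{$\mu$--polygon} is a cycle $c=p_1\ldots p_n$ in $\Gamma$ divided into nonempty paths, called its sides, such that
$$
l(p_i)\le\mu(d_i+1),\qquad\text{where } d_i=d((p_i)_-,(p_i)_+).
$$
Note that a single edge always satisfies this inequality. Vertices of $c$ are counted by their position on $c$. Thus $c$ has $n$ \emph{corners}, and the side $p_i$ has $l(p_i)-1$ \emph{inner} vertices. An inner vertex of a side is \emph{crowded} if it is at $d_S$--distance at most $2K$ from an inner vertex of another side.

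\begin{lem}\label{polygon}
If a $\mu$--polygon $c$ has $n$ sides and $b$ crowded vertices, then
$$l(c)\le2\mu(3n+b).$$
\end{lem}

\begin{proof}
To each side $p_i$ we attach a function $\chi_i$ on vertices and a function $f_i$ on edges. Let $P_i$ be the set of inner vertices of $p_i$ that are not crowded, and put
$$\chi_i(g)=\max\{0,\;K-d_S(g,P_i)\},$$
with $\chi_i=0$ if $P_i$ is empty. By the definition of crowded vertices, the functions $\chi_i$ have pairwise disjoint supports, and $\chi_i$ vanishes at the inner vertices of all other sides.

For an edge $e$, let $B(e)$ be the coset $e_-H_\lambda$ if $e$ is labelled by a letter of $H_\lambda$, and let $B(e)=\{e_-,e_+\}$ otherwise. Put
$$f_i(e)=d((p_i)_-,B(e)).$$
The set $B(e)$ contains both ends of $e$ and has $d$--diameter at most $1$. So for either end $v$ of $e$ we have
\begin{equation}\label{lip}
d((p_i)_-,v)-1\le f_i(e)\le d((p_i)_-,v).
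\end{equation}
In particular, the values of $f_i$ on two edges with a common vertex differ by at most $1$. Now define
\begin{equation}\label{omega}
\omega(e)=\sum_{i=1}^n f_i(e)\big(\chi_i(e_-)-\chi_i(e_+)\big).
\end{equation}
This function is admissible, because $f_i(e^{-1})=f_i(e)$ and $f_i$ is constant along any cycle whose letters come from a single $H_\lambda$. We estimate $\omega(c)$ in two ways.

\smallskip
\emph{Upper bound.} Let $r$ be a relator cycle and $e_0$ its first edge. The differences $\chi_i(e_-)-\chi_i(e_+)$ sum to zero along $r$, so
$$
\omega(r)=\sum_{e\in r}\sum_{i=1}^n\big(f_i(e)-f_i(e_0)\big)\big(\chi_i(e_-)-\chi_i(e_+)\big).
$$
The first factor has absolute value at most $M$. The second has absolute value at most $1$, since $d_S(e_-,e_+)\le1$, and for each $e$ it is nonzero for at most two indices $i$. Hence $|\omega(r)|\le2M^2$, and Lemma \ref{stokes} gives
\begin{equation}\label{upper}
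\omega(c)\le2M^2L\,l(c)=\frac{K}{2\mu}\,l(c).
\end{equation}

\emph{Lower bound.} For a vertex $v$ of $c$, let $\Delta_i(v)\in[-1,1]$ be the value of $f_i$ on the edge of $c$ leaving $v$ minus its value on the edge of $c$ entering $v$. Summation by parts gives
$$
\omega(c)=\sum_{v}\sum_{i=1}^n\chi_i(v)\Delta_i(v).
$$
A corner contributes at least $-K$, since at most one $\chi_i$ is nonzero there. An inner vertex $v$ of $p_i$ contributes $\chi_i(v)\Delta_i(v)$. This equals $K\Delta_i(v)$ if $v$ is not crowded, and is at least $K\Delta_i(v)-K$ if it is. The sum of $\Delta_i(v)$ over the inner vertices of $p_i$ telescopes to the difference between the values of $f_i$ on the last and the first edge of $p_i$. By (\ref{lip}), this difference is at least $d_i-1$. Since $\sum d_i\ge l(c)/\mu-n$, we obtain
\begin{equation}\label{lower}
\omega(c)\ge K\Big(\sum_{i=1}^n(d_i-1)-b-n\Big)\ge K\Big(\frac{l(c)}{\mu}-3n-b\Big).
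\end{equation}
Comparing (\ref{upper}) and (\ref{lower}) proves the lemma.
\end{proof}

Suppose now that $Q$ satisfies (Q1)--(Q3). By Lemma \ref{add} we may assume that $Y\subseteq X$. Choose the integer $\mu\ge1$ so that $|q|_Y\le\mu(|q|_{\XH}+1)$ for all $q\in Q$, and set
$$
m=2K+2,\qquad D=\sum_{s\notin Q,\ |s|_S\le2K}\sharp\,(Q\cap sQs^{-1}).
$$
The number $D$ is finite by (Q3).

Enlarge $\A$ to an alphabet $\A_Q$ by adding a \emph{$Q$--letter} $\bar q$ for every $q\in Q\setminus\{1\}$; the symbol $\bar 1$ stands for the empty word. Words in $\A_Q$ represent elements of $F\ast Q$. Take the relators
$$\mathcal R_Q=\mathcal R\cup\{\bar y\,y^{-1}: y\in Y\},$$
and denote the corresponding area by $\Ar_Q$. Let $W$ be a word in $\A_Q$ representing $1$ in $G$. Let $W'$ be obtained from $W$ by replacing each $\bar q$ with a shortest word in $Y^{\pm1}$ representing $q$. This replacement costs $|q|_Y$ applications of the new relators, so
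\begin{equation}\label{subst}
\Ar_Q(W)\le\|W'\|+\Ar(W')\le(L+1)\|W'\|.
\end{equation}
In particular, $(X,\mathcal R_Q)$ is a finite presentation of $G$ relative to $\Hl\sqcup\{Q\}$. We have to show that it is linear.

\begin{defn}
A word in $\A_Q$ representing $1$ in $G$ is \emph{reducible} if it has a cyclic shift of one of the following forms:
\begin{enumerate}
\item[(a)] $\bar q_1U\bar q_2V$, where $q_1,q_2\in Q\setminus\{1\}$ and $U$ represents an element of $Q$ in $G$;
\item[(b)] $UV$, where $\|U\|>m$, $\|V\|>m$, and $U$ is equal in $G$ to a word in $\A_Q$ of length at most $m$.
\end{enumerate}
\end{defn}

\begin{lem}\label{irr}
If $W$ represents $1$ in $G$ and is not reducible, then $\Ar_Q(W)\le\kappa\|W\|$, where $\kappa=2\mu(L+1)(3+2mD)$.
\end{lem}

\begin{proof}
Let $W\equiv a_1\ldots a_n$, and let $c=p_1\ldots p_n$ be a cycle in $\Gamma$ labelled $W'$, where $p_i$ corresponds to $a_i$. By the choice of $\mu$, this is a $\mu$--polygon. A side with inner vertices comes from a $Q$--letter, so its vertices are distinct elements of one left coset of $Q$.

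Fix $i$, and let $x$ be a crowded vertex of $p_i$. Then $xs$ is an inner vertex of $p_j$ for some $j\ne i$ and some $s$ with $|s|_S\le2K$. We make three observations.

First, $s\notin Q$. Otherwise $p_i$ and $p_j$ would lie in the same coset, the subword between $a_i$ and $a_j$ would represent an element of $Q$, and (a) would hold.

Second, there are at most $2m$ possible values of $j$. Indeed, write the cyclic shift of $W$ beginning with $a_i$ as $UV$, where $V$ begins with $a_j$. Then $U$ represents an element of $QsQ$, so it is equal in $G$ to a word in $\A_Q$ of length at most $2K+2=m$. Since (b) fails, $\|U\|\le m$ or $\|V\|\le m$.

Third, given $j$ and $s$, there are at most $\sharp\,(Q\cap sQs^{-1})$ possible vertices $x$. Indeed, if $x$ and $x'$ are two of them, then both $x^{-1}x'$ and $(xs)^{-1}(x's)$ belong to $Q$, so $x^{-1}x'\in Q\cap sQs^{-1}$.

Thus every side has at most $2mD$ crowded vertices. Lemma \ref{polygon} gives $\|W'\|\le2\mu(3+2mD)n$, and (\ref{subst}) completes the proof.
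\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that (Q1)--(Q3) hold, and keep the notation above. Let
$$\psi(n)=\max\{n,\;(2m+1)(n-2m)\}.$$
The ratio $\psi(n)/n$ is nondecreasing for $n\ge1$, so $\psi$ is increasing and superadditive. Also $\psi(n)=(2m+1)(n-2m)$ for $n>2m$. We prove by induction on $n=\|W\|$ that
$$\Ar_Q(W)\le\kappa\psi(n)$$
for every word $W$ in $\A_Q$ representing $1$ in $G$. This suffices, as $\psi(n)\le(2m+1)n$.

For the empty word there is nothing to prove, and if $W$ is not reducible we apply Lemma \ref{irr}. Otherwise, after a cyclic shift, $W$ has the form (a) or (b).

In case (a), let $u\in Q$ be the element represented by $U$, and put $q=q_1uq_2$. In $F\ast Q$ we have
$$W=\bar q_1\,(U\bar u^{-1})\,\bar q_1^{\,-1}\cdot(\bar qV).$$
The two words in parentheses represent $1$ in $G$. Their lengths are at most $\|U\|+1$ and $\|V\|+1$, and these numbers are less than $n$ and add up to $n$. The claim follows from the inductive hypothesis and superadditivity.

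In case (b), let $T$ be a word of length at most $m$ that is equal to $U$ in $G$. Then $W=(UT^{-1})(TV)$ in $F\ast Q$. Both factors represent $1$ in $G$ and are shorter than $W$. Therefore
$$
\Ar_Q(W)\le\kappa\psi(\|U\|+m)+\kappa\psi(\|V\|+m)=\kappa(2m+1)(n-2m)=\kappa\psi(n).
$$
This proves that $Q$ is hyperbolically embedded.

\smallskip
Conversely, let $Q$ be hyperbolically embedded. By Lemma \ref{add}, there is a linear presentation of $G$ relative to $\Hl\sqcup\{Q\}$ whose generating set contains $X$. Let $L'$ be its constant, $M'$ a bound for the lengths of its relators, and $\Gamma'$ its Cayley graph. Let $Y\subseteq Q$ be the finite set of elements whose $Q$--letters occur in the relators, and put $|q|_Y=\infty$ for $q\notin\langle Y\rangle$.

For $t>0$, define $\theta(q)=\min\{|q|_Y,t\}$ on $Q$. Call an edge of $\Gamma'$ \emph{special} if it is labelled by a $Q$--letter and its ends belong to $Q$. Put $\omega(e)=\theta(e_+)-\theta(e_-)$ for special edges and $\omega(e)=0$ for all others. Then $\omega$ is admissible for the enlarged collection, and $|\omega(r)|\le M'$ for every relator cycle $r$. Suppose that a cycle $c$ has exactly one special edge, going from $1$ to $q$. Then $\omega(c)=\theta(q)$. Applying Lemma \ref{stokes} and letting $t\to\infty$, we get
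\begin{equation}\label{conv}
|q|_Y\le M'L'\,l(c).
\end{equation}

Given $q\in Q\setminus\{1\}$, let $V$ be a shortest word in $\A$ representing $q$. Apply (\ref{conv}) to the cycle that starts at $1$ and is labelled $\bar qV^{-1}$. This gives $|q|_Y\le M'L'(|q|_{\XH}+1)$, which proves (Q1) and (Q2).

Finally, let $g\notin Q$ be represented by a word $V$ in $\A$, and let $q=gug^{-1}$ with $q,u\in Q\setminus\{1\}$. Consider the cycle that starts at $1$ and is labelled $\bar qV\bar u^{-1}V^{-1}$. Its edge labelled $\bar u^{-1}$ starts at $qg\notin Q$, so it is not special. By (\ref{conv}), $|q|_Y\le M'L'(2\|V\|+2)$. Only finitely many $q$ satisfy this bound, which proves (Q3).
\end{proof}

\section{Elementary subgroups}

This section is not needed for Theorem \ref{main}. For $g\in G$ of infinite order, let
$$E(g)=\{f\in G: f^{-1}g^kf=g^j\ \text{for some nonzero integers } k,j\}.$$
This is the commensurator of $\langle g\rangle$, and so it is a subgroup of $G$.

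\begin{lem}\label{index}
If $g$ is loxodromic, then $\langle g\rangle$ has finite index in $E(g)$.
\end{lem}

\begin{proof}
By Lemma \ref{add} we may assume that $g\in X$. Choose an integer $\mu$ as in the definition of a loxodromic element. Let $f^{-1}g^kf=g^j$ with $k,j\ne0$, and let $V$ be a word in $\A$ representing $f$. For $t\ge1$, consider the cycle that starts at $1$ and is labelled $g^{kt}Vg^{-jt}V^{-1}$. It is a $\mu$--polygon whose sides are $2\|V\|$ single edges, a path in $\langle g\rangle$, and a path in $f\langle g\rangle$. For large $t$ it has a crowded vertex, by Lemma \ref{polygon}. Hence $f\in\langle g\rangle s\langle g\rangle$ for some $s$ with $|s|_S\le2K$.

Thus $E(g)$ consists of finitely many double cosets of $\langle g\rangle$. Each of them is a finite union of left cosets, since $\langle g\rangle f\langle g\rangle$ is the union of the cosets $g^if\langle g\rangle$ with $0\le i<|k|$.
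\end{proof}

\begin{proof}[Proof of Corollary \ref{elem}]
By Lemma \ref{index}, $E(g)$ is elementary. Any elementary subgroup containing $g$ contains $\langle g\rangle$ with finite index, and hence lies in $E(g)$. Conditions (Q1) and (Q2) hold for $\langle g\rangle$ and pass to its finite index overgroup $E(g)$. If $E(g)\cap fE(g)f^{-1}$ is infinite, then so is its finite index subgroup $\langle g\rangle\cap f\langle g\rangle f^{-1}$, and therefore $f\in E(g)$. So (Q3) holds as well, and Theorem \ref{main} applies.
\end{proof}

\end{document}
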